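\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{stat}{\name}
\newcommand{\name}{Theorem}
\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\utr}{\trianglelefteq}
\newcommand{\DD}{\mathrel{D}}
\newcommand{\dd}{\mathrel{\delta}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\ci}{\subseteq}
\newcommand{\es}{\varnothing}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
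\newcommand{\cS}{\mathcal{S}}
\newcommand{\NP}{\textup{NP}}
\newcommand{\PSPACE}{\textup{PSPACE}}
\newcommand{\NEXP}{\textup{NEXPTIME}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\J}{J}

\begin{document}

\title[Join-dependency relations of finite lattices]{On the binary relations that are join-dependency relations of finite lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_L$ be the join-dependency relation of a finite lattice $L$. Gr\"atzer and Wehrung described the reflexive, transitive closures of the relations $D_L$. They asked for a description of $D_L$ itself, in three classes of lattices. We determine the exact difficulty of all three questions:

\begin{all}{Theorem}
Deciding whether a given binary relation is isomorphic to $D_L$ is
\begin{enumerate}
\item[\textup{(i)}] \NP-complete, if $L$ ranges over finite atomistic lattices;
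\item[\textup{(ii)}] \PSPACE-complete, if $L$ ranges over all finite lattices;
\item[\textup{(iii)}] \NEXP-complete, if $L$ ranges over finite sectionally complemented lattices.
\end{enumerate}
\end{all}

The upper bounds in (i) and (ii) come from combinatorial characterizations of $D_L$. By (iii), the sectionally complemented case has no characterization by certificates checkable in polynomial time.

We also describe the reflexive, transitive closure of $D_L$ for sectionally complemented $L$. This gives the least number of atoms of a finite sectionally complemented lattice with a prescribed congruence lattice.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\J(L)$ be the set of join-irreducible elements of a finite lattice $L$, let $D_L$ be the join-dependency relation on $\J(L)$, and let $\utr_L$ be its reflexive, transitive closure. The main result of G.~Gr\"atzer and F.~Wehrung \cite[Theorem~3.1]{GW} reads as follows:

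\begin{all}{Representation of quasi-orderings}
A quasi-ordering $\utr$ on a finite set is isomorphic to some $\utr_L$ iff none of the sets $[p]^{\utr}=\{x\mid p\utr x\}$ has exactly two elements. In that case, $L$ can be chosen atomistic, with $D_L$ equal to $\utr$ minus the diagonal.
\end{all}

So this theorem decides whether a relation has the form $D_L$, provided that its reflexive closure is transitive. Problem~4 of \cite{GW} asks to remove this proviso, for finite lattices, for finite atomistic lattices, and for finite sectionally complemented lattices. This is the subject of the present paper.

For arbitrary finite lattices, we characterize $D_L$ by a recursive condition, see Theorem~\ref{T:General}. For atomistic lattices, the recursion can be eliminated: a relation on $n$ points is realized by an atomistic lattice iff there are at most $4n^5$ sets of points satisfying three elementary conditions, see Theorem~\ref{T:Atom}. In particular, $4n^5$ meet-irreducible elements always suffice. Without atomisticity, $2^{\Omega(\sqrt n)}$ of them may be needed (Corollary~\ref{C:Exp}).

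These descriptions are less simple than the one in \cite{GW}, and we prove that this is unavoidable. The recognition problem is
\[
\text{\NP-complete},\qquad\text{\PSPACE-complete},\qquad\text{\NEXP-complete}
\]
for atomistic, arbitrary, and sectionally complemented lattices, respectively; see Theorems~\ref{T:NP}, \ref{T:PSPACE}, and~\ref{T:NEXP}. Since $\NP\ne\NEXP$, the last result excludes, with no unproved hypothesis, every characterization by certificates that can be checked in polynomial time.

In contrast, the relation $\utr_L$ of a sectionally complemented lattice has a very short description, see Theorem~\ref{T:SC}. It follows that if $\J(\Con L)$ is prescribed, with $n$ elements of which $\mu$ are maximal, then the least number of atoms of a sectionally complemented $L$ is
\[
2n-\mu.
\]
G.~Gr\"atzer and E.\,T. Schmidt \cite{GS62} obtained a representation with fewer than $2n$ atoms, and the idea of doubling the nonmaximal elements is theirs. These results settle Problems~1, 2, 3, and~6 of \cite{GW}.

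We know of no earlier solution of these problems. A finite lattice is determined by the order on $\J(L)$ together with all minimal join-covers, see J.\,B. Nation \cite{Na}; the relation $D_L$ retains only the union of the nontrivial minimal covers of each element. Necessary conditions on $D_L$ are known in special classes; for instance, it is symmetric in modular and in relatively complemented lattices, see P.~R\r{u}\v{z}i\v{c}ka \cite{Ru}. K.~Adaricheva, L.~Nourine, and S.~Vilmin \cite{ANV} proved that deciding whether $p\DD_Lq$ holds, for a lattice given by implications, is \NP-complete. There the lattice is the input, while here it is the unknown.

\section{Basic concepts}\label{S:Basic}

All lattices and sets are finite. We write $X+p$ for $X\cup\{p\}$ and $X-p$ for $X\setminus\{p\}$. For $q\in\J(L)$, let $q_*$ be the lower cover of $q$. For $p,q\in\J(L)$, the relation $p\DD_Lq$ means that $p\ne q$ and that $p\le q\vee x$, $p\nleq q_*\vee x$ for some $x\in L$. Let $\asymp_L$ be the equivalence associated with $\utr_L$. By \cite[Theorem~2.30 and Lemma~2.36]{FJN},
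\begin{equation}\label{Eq:Con}
\J(\Con L)\text{ is isomorphic to the poset }\langle\J(L),\utr_L\rangle/{\asymp_L}.
\end{equation}

A \emph{digraph} is an irreflexive relation $\delta$ on a set $P$ of \emph{points}. Its members are \emph{arcs}. We put $N(p)=\{q\mid p\dd q\}$ and $N[p]=N(p)+p$, and we call $p$ a \emph{sink} if $N(p)=\es$. A lattice $L$ \emph{realizes} $\delta$ if $\langle\J(L),D_L\rangle\cong\langle P,\delta\rangle$.

We use the standard representation of lattices by closure systems, but we work with the complements of the closed sets. Let $\cO$ be a family of subsets of $P$, called \emph{open}, that contains $\es$ and $P$ and is closed under unions. Write $p\le q$ if every open set containing $p$ contains $q$. We call $\cO$ a \emph{space} if every point $p$ lies in an open set that contains no $q\ne p$ with $q\le p$. Then $\le$ is a partial ordering and the open sets are up-sets. Moreover, $P\setminus\dn p$ and $(P\setminus\dn p)+p$ are open for all $p$. We denote by $\min K$ the set of minimal points of $K$.

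A lattice $L$ yields a space on $\J(L)$, dually isomorphic to $L$, whose open sets are
\[
O(x)=\{p\in\J(L)\mid p\nleq x\},\qquad x\in L.
\]
Every space arises in this way, from the lattice of complements of its open sets. So we apply lattice terminology to spaces. A space is atomistic iff all the sets $P-q$ are open, that is, iff $\le$ is equality.

A \emph{$p$-cell} is a minimal open set containing $p$. The cells correspond to the meet-irreducible elements of the lattice. The next lemma restates the description of $D_L$ by arrow relations, see \cite[Lemma~11.10]{FJN}.

\begin{lemma}\label{L:Cells}
A space on $P$ realizes $\delta$, via the identity map, iff the following hold:
\begin{enumerate}
\item[\textup{(R1)}] $\min K\ci N[p]$, for every point $p$ and every $p$-cell $K$.
\item[\textup{(R2)}] If $p\dd q$, then $q\in\min W$ for some $p$-cell $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
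The $p$-cells are the sets $O(m)$ with $m$ maximal subject to $p\nleq m$. Also, $q\in\min O(m)$ means that $q\nleq m$ and $q_*\le m$. If such an $m$ exists and $q\ne p$, then $x=m$ shows that $p\DD_Lq$. Conversely, if $x$ shows that $p\DD_Lq$, take $m\ge q_*\vee x$ maximal subject to $p\nleq m$.
\end{proof}

A cell $W$ as in (R2) is a \emph{witness} for $\langle p,q\rangle$. Its existence shows that $p\dd q$ implies $p\nleq q$. In an atomistic space, $N[p]$ is simply the union of all $p$-cells.

Recall that $L$ is \emph{sectionally complemented} if every interval $[0,b]$ is complemented. Such a lattice is atomistic. The following observation is folklore.

\begin{lemma}\label{L:Cover}
An atomistic space $\cO$ is sectionally complemented iff, for every open $K$ and every point $p\notin K$, some upper cover of $K$ in $\cO$ contains $p$.
\end{lemma}

\begin{proof}
The condition says that for every atom $p\le b$ there is $c\prec b$ with $p\nleq c$. If $p$ has a complement in $[0,b]$, then any lower cover of $b$ above it will do. Conversely, assume the condition, let $a\le b$, and take $c$ minimal with $a\vee c=b$. If an atom $p$ were below $a\wedge c$, then $c'\prec c$ with $p\nleq c'$ would satisfy $a\vee c'=b$. Hence $a\wedge c=0$.
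\end{proof}

A space $\cO'$ on $P$ \emph{extends} a space $\cO$ on $R\ci P$ if $\cO\ci\cO'$ and $K\cap R\in\cO$ for all $K\in\cO'$. In this case, the ordering of $R$ is unchanged, no point of $R$ is below a new point, and the points of $R$ keep their cells and their sets $N(p)$.

From complexity theory we need the \NP-completeness of 3-satisfiability, the \PSPACE-completeness of quantified Boolean formulas in conjunctive normal form, and the inequality $\NP\ne\NEXP$, a consequence of the nondeterministic time hierarchy theorem; see \cite{AB}. One more result is quoted in Section~\ref{S:NEXP}.

\section{Finite lattices from the $D$ relation}

\begin{definition}
A \emph{frame} for a digraph $\langle P,\delta\rangle$ consists of a partial ordering of $P$ and, for every arc $\langle p,q\rangle$, an up-set $W_{pq}$ with $p\in W_{pq}$ and $q\in\min W_{pq}$.

An up-set $K$ is \emph{legal for} $r$ if $r\in K$, $\min K\ci N[r]$, and $K$ is not a proper subset of any $W_{rq}$. By recursion on $|K|$, call an up-set $K$ \emph{good} if, for every $r\in K$, either $K$ or some good proper subset of $K$ is legal for $r$.
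\end{definition}

\begin{theorem}\label{T:General}
For a digraph $\langle P,\delta\rangle$, the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] Some finite lattice realizes $\delta$.
\item[\textup{(ii)}] There is a frame for which all the sets $W_{pq}$, $P\setminus\dn p$, and $(P\setminus\dn p)+p$ are good.
\end{enumerate}
Condition \textup{(ii)} can be decided in polynomial space.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Take the ordering of a realizing space, and let the $W_{pq}$ be witnesses. Every $r$-cell is legal for $r$. By induction on cardinality, every open set is good.

(ii)$\Rightarrow$(i). An up-set $K$ is good iff each $r\in K$ has a good legal set contained in~$K$. So unions of good sets are good. The sets $P\setminus\dn p$ and $(P\setminus\dn p)+p$ show that the good sets form a space whose ordering is that of the frame.

An $r$-cell contains a good set legal for $r$, hence equals it. This gives (R1). If a proper open subset of $W_{pq}$ contained $p$, then it would contain a set legal for $p$, contrary to the definition. So $W_{pq}$ is a $p$-cell, which gives (R2).

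Finally, a frame has polynomial size, and the recursion has depth at most $|P|+1$.
\end{proof}

\section{Finite atomistic lattices from the $D$ relation}

In the atomistic case, polynomially many sets suffice. To prove it, we shrink all witnesses simultaneously, using distinct representatives as in the shadow proof of Sperner's theorem.

\begin{theorem}\label{T:Atom}
For a digraph $\langle P,\delta\rangle$ with $n\ge2$ points, the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] Some finite atomistic lattice realizes $\delta$.
\item[\textup{(ii)}] There is a family $\cK$ of at most $4n^5$ subsets of $P$ such that:
\begin{enumerate}
\item[\textup{(a)}] if $r\in K\in\cK$, then $r\in K'\ci K\cap N[r]$ for some $K'\in\cK$;
\item[\textup{(b)}] if $p\dd q$, then $q$ lies in a minimal member of $\{K\in\cK\mid p\in K\}$;
\item[\textup{(c)}] if $p\ne q$, then some member of $\cK$ contains $p$ and omits $q$.
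\end{enumerate}
\item[\textup{(iii)}] Some atomistic lattice with at most $4n^5$ meet-irreducible elements realizes~$\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(iii). By (c), the unions of members of $\cK$ form an atomistic space. Its $p$-cells are the minimal members of $\cK$ containing $p$. So (a) and (b) give (R1) and (R2).

(iii)$\Rightarrow$(i) is obvious.

(i)$\Rightarrow$(ii). Fix an atomistic space realizing $\delta$. A cell $Q$ has a largest proper open subset $Q_*$, and $Q$ is an $r$-cell precisely for $r\in Q\setminus Q_*$. For each arc $\langle p,q\rangle$, choose a witness $W_{pq}$ and a $q$-cell $Q_{pq}\ci W_{pq}$. For all $p\ne q$, choose also a $p$-cell omitting~$q$. Let $\cQ$ consist of the latter cells and the $Q_{pq}$, and put $m=|\cQ|\le2n(n-1)$.

Given a down-set $\cD$ of the lattice of open sets, call an open set \emph{critical} if it is minimal among the open sets outside $\cD$.

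\setcounter{claim}{0}
\begin{claim}
There is a down-set $\cD$ with $|\cD|\le nm(m-1)$ such that, for every $Q\in\cQ$, either $Q_*\in\cD$ or $Q_*$ contains at least $m$ critical sets.
\end{claim}

\begin{proof}
Start with $\cD=\es$. As long as some $Q_*$ contains at least one but fewer than $m$ critical sets, add these sets to $\cD$. Such a step increases the least size of an open subset of $Q_*$ outside $\cD$, or puts $Q_*$ in $\cD$. So each $Q$ is used at most $n$ times.
\end{proof}

Call $Q$ \emph{small} if $Q_*\in\cD$, and \emph{large} otherwise. Choose pairwise distinct critical sets $U_Q\ci Q_*$ for the large $Q$. Put
\[
Q'=\begin{cases}Q,&\text{if $Q$ is small},\\ (Q\setminus Q_*)\cup U_Q,&\text{if $Q$ is large}.\end{cases}
\]
Let $\cM_p$ consist of the maximal sets among the $Q'_{pq}+p$, for $q\in N(p)$. Let $\cK$ consist of the members of $\cD$, the sets $U_Q$, the sets $Q'$, and the members of all the $\cM_p$. Then
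\[
|\cK|\le nm(m-1)+2m+n(n-1)\le4n^5.
\]

Condition (c) holds because $Q\setminus Q_*\ci Q'\ci Q$. We check (a). If $K\in\cD$ or $K=U_Q$, then all open subsets of $K$ are in $\cK$, and we take an $r$-cell. Let $K=Q'$. If $r\notin Q_*$, then $K\ci Q\ci N[r]$. Otherwise, $r$ lies in $Q'\cap Q_*$, a set of the kind just treated. Finally, let $K=Q'_{pq}+p$. If $r=p$, then $K\ci W_{pq}\ci N[p]$; otherwise, $r\in Q'_{pq}$ and the previous case applies.

Every $q\in N(p)$ lies in $Q'_{pq}$, hence in a member of $\cM_p$. So the next claim gives~(b).

\begin{claim}
Every $X\in\cM_p$ is minimal among the members of $\cK$ containing $p$.
\end{claim}

\begin{proof}
Write $X=Q'+p$ with $Q=Q_{pq}$, and suppose that $p\in Y\subsetneq X$ with $Y\in\cK$. Since $Y\subsetneq W_{pq}$, no open subset of $Y$ contains $p$. In particular, $Y$ is not open. So, for some $Z\in\cQ$, either $Y=Z'$ or $Y=Z'+s\in\cM_s$ for some point $s$.

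If $Z$ is small, then $Z'$ is open and omits $p$. Thus $Y=Z'+p\in\cM_p$, which is impossible because $\cM_p$ is an antichain.

Let $Z$ be large. The open set $U_Z\ci Y$ omits $p$, so $U_Z\ci Q'\ci Q$. If $U_Z=Q$, then $X\ci Y$, which is false. Hence $U_Z\ci Q'\cap Q_*$. As $U_Z\notin\cD$, the cell $Q$ is large and $U_Z\ci U_Q$. Both sets are critical, so they are equal, and $Z=Q$. Again $X\ci Y$, a contradiction.
\end{proof}

This completes the proof of the theorem.
\end{proof}

\begin{theorem}\label{T:NP}
Realizability by a finite atomistic lattice is \NP-complete, even for acyclic digraphs.
\end{theorem}

\begin{proof}
Theorem~\ref{T:Atom} gives membership in \NP. Take a nonempty set of clauses, each with three distinct literals. Define a digraph in which the literals are sinks, with further points $u_C$ for the clauses $C$, a point $q$, and points $p_x$ for the variables $x$:
\[
N(u_C)=C,\qquad N(q)=\{\text{all literals and all }u_C\},\qquad N(p_x)=\{q,x,\bar x\}.
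\]

Given a satisfying assignment, choose a true literal $\ell_C$ in each $C$. Let $\cK$ consist of the following sets:
\begin{itemize}
\item $\{\ell\}$, for every literal $\ell$, and $\{u_C,\ell\}$, for $\ell\in C$;
\item $\{q,u_C,\ell_C\}$, for every $C$, and $\{q,\ell\}$, for every literal $\ell$ not chosen;
\item $\{p_x,q,\ell\}$ and $\{p_x,\bar\ell\}$, where $\ell$ is the false literal of $x$.
\end{itemize}
This family satisfies (a)--(c).

Conversely, take an atomistic realization, and let $T$ be the set of literals $\ell$ for which $\{q,\ell\}$ is not open. A witness for $\langle q,u_C\rangle$ contains a $u_C$-cell, hence some $\ell\in C$. It contains $\{q,\ell\}$ properly, so $\ell\in T$. Thus $T$ meets every clause. Suppose that $x,\bar x\in T$. A witness for $\langle p_x,q\rangle$ contains a $q$-cell, which must be $\{q,x,\bar x\}$. So $N[p_x]$ is a $p_x$-cell, hence the only one, and $p_x\le q$. This is impossible. Therefore $T$ extends to a satisfying assignment.
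\end{proof}

\section{Sectionally complemented lattices from the $\utr$ relation}\label{S:SC}

All our sectionally complemented lattices are obtained by one construction. We say that a set \emph{satisfies} a family of sets if it contains a member of that family.

\begin{definition}
Let $\cO$ be a space on $R$. A \emph{block} over $\cO$ consists of:
\begin{itemize}
\item a set $Q$ of at least two new points;
\item some disjoint \emph{pairs} $\{f_i,h_i\}\ci Q$, possibly none, each with a nonempty family $\cA_i\ci\cO$;
\item a family $\cB_q\ci\cO$ for each $q\in Q$, required to be nonempty if $|Q|=2$.
\end{itemize}
Declare $K\ci R\cup Q$ open if $K\cap R\in\cO$ and:
\begin{enumerate}
\item[(B1)] if $K$ contains exactly one of $f_i,h_i$, then $K$ satisfies $\cA_i$;
\item[(B2)] if $K\cap Q=\{q\}$, then $K$ satisfies $\cB_q$.
\end{enumerate}
A point $q\in Q$ is \emph{stuck} over $K\in\cO$ if $K$ does not satisfy $\cB_q$ and, in case $q\in\{f_i,h_i\}$, $K$ satisfies $\cA_i$.
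\end{definition}

\begin{lemma}\label{L:Block}
Let $\cO$ be sectionally complemented. Assume that there is no $K\in\cO$ over which exactly one point is stuck. Then the new open sets form a sectionally complemented space extending $\cO$.
\end{lemma}

\begin{proof}
Conditions (B1) and (B2) are preserved by unions. They hold for the old open sets, for $R\cup Q$, and for the complements of single points. So we get an atomistic extension.

We verify the condition of Lemma~\ref{L:Cover}. Let $K$ be open and $q\notin K$. If $q\in R$, take an upper cover $Z\ni q$ of $K\cap R$ in $\cO$; then $K\cup Z$ covers $K$. Let $q\in Q$. We may assume that $K+q$ is not open. If $K+q$ violates (B1), then $q\in\{f_i,h_i\}$ for some $i$ such that $K$ does not satisfy $\cA_i$, and $K\cup\{f_i,h_i\}$ covers $K$. Otherwise, $K\ci R$ and $q$ is stuck over $K$. Take another stuck point $q'$. Then $K+q+q'$ covers $K$.
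\end{proof}

\begin{theorem}\label{T:SC}
Let $\utr$ be a quasi-ordering on a finite set $P$, with associated equivalence $\asymp$. The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] Some finite sectionally complemented lattice realizes $\utr$ minus the diagonal.
\item[\textup{(ii)}] $\langle P,\utr\rangle\cong\langle\J(L),\utr_L\rangle$, for some finite sectionally complemented lattice $L$.
\item[\textup{(iii)}] No maximal $\asymp$-class has exactly two elements, and no nonmaximal $\asymp$-class has exactly one element.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is obvious.

(ii)$\Rightarrow$(iii). A maximal class has the form $[p]^{\utr}$, so the first assertion is part of the theorem quoted in the Introduction. Let $\{p\}$ be a class. By Lemma~\ref{L:Cover} with $K=\es$, some minimal nonempty open set $Z$ contains $p$. This set is a cell of each of its points, so these points are all equivalent. Hence $Z=\{p\}$, the point $p$ is a sink, and its class is maximal.

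(iii)$\Rightarrow$(i). Start with the points whose classes are singletons, all subsets being open. Add the remaining classes $Q$ from the top down, as blocks without pairs. Observe that each class is open once it has been added. If $Q$ is maximal, then $|Q|\ge3$, and we put $\cB_q=\es$ for $q\in Q$. Otherwise, we put $\cB_q=\{U\}$, where $U$ is the union of the classes strictly above $Q$.

Either all points of $Q$ are stuck or none is, so Lemma~\ref{L:Block} applies. The $q$-cells are the sets $\{q,q'\}$, for $q'\in Q-q$, together with $U+q$ if $Q$ is not maximal. Hence $N[q]=[q]^{\utr}$.
\end{proof}

\begin{corollary}\label{C:Atoms}
Let $E$ be a finite distributive lattice, and let $\J(E)$ have $n$ elements, of which $\mu$ are maximal. The least number of atoms of a finite sectionally complemented lattice $L$ with $\Con L\cong E$ is $2n-\mu$. Consequently, the least constant $k$ such that $kn$ atoms always suffice is $2$.
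\end{corollary}

\begin{proof}
The lower bound follows from \eqref{Eq:Con} and Theorem~\ref{T:SC}. To attain it, apply that theorem to the quasi-ordering obtained by doubling each nonmaximal element of $\J(E)$. If $\J(E)$ is a nonempty chain, the value is $2n-1$.
\end{proof}

\begin{corollary}
An equivalence relation on a nonempty finite set is isomorphic to $\asymp_L$, for some finite sectionally complemented lattice $L$, iff one of its classes does not have exactly two elements.
\end{corollary}

\begin{proof}
For necessity, consider a maximal class. For sufficiency, place all two-element classes below one class of another size, with no further comparabilities, as in \cite[Theorem~4.1]{GW}. Then apply Theorem~\ref{T:SC}.
\end{proof}

\section{Cells and quantified formulas}\label{S:Formulas}

This section contains what the two remaining reductions have in common. Let
\[
\Phi=\mathsf Q_1x_1\cdots\mathsf Q_nx_n\,\varphi,\qquad n\ge2,
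\]
be a quantified Boolean formula, where $\varphi$ is a conjunction of clauses. We regard clauses as subsets of the set $\Lambda$ of literals, and we identify an assignment with its set of true literals. In the usual game, literals $\ell_i\in\{x_i,\bar x_i\}$ are played in order, by the existential or the universal player according to $\mathsf Q_i$.

The \emph{choice points} are a point $c_0$ of \emph{level} $0$ and a point $c_\ell$ of level $i$ for each literal $\ell$ of $x_i$. The set $V$ of \emph{main points} consists of the literals and the choice points. For a choice point $v$ of level $i$, let $M(v)$ consist of all choice points of level greater than $i$ and all literals, except that $\bar\ell$ is left out if $v=c_\ell$. The \emph{demands} of $v$ are:
\begin{itemize}
\item the set $\{c_x,c_{\bar x}\}$, if $i<n$ and $x=x_{i+1}$ is existential;
\item the two sets $\{c_x\}$ and $\{c_{\bar x}\}$, if $i<n$ and $x=x_{i+1}$ is universal;
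\item the clauses of $\varphi$, if $i=n$.
\end{itemize}

\begin{lemma}\label{L:Game}
Let a space and a set $V'\supseteq V$ of its points satisfy the following:
\begin{enumerate}
\item[\textup{(a)}] Some open subset of $V'$ contains $c_0$.
\item[\textup{(b)}] For each choice point $v$, every $v$-cell $K\ci V'$ satisfies $K\cap V\ci M(v)+v$ and meets every demand of $v$.
\end{enumerate}
Then the existential player has a strategy such that, for every resulting assignment~$\alpha$, some cell $K\ci V'$ meets every clause and satisfies $K\cap\Lambda\ci\alpha$.
\end{lemma}

\begin{proof}
The player starts with a $c_0$-cell $K_0\ci V'$ and maintains cells $K_0\supseteq K_1\supseteq\cdots$, where $K_i$ is a $c_{\ell_i}$-cell for $i\ge1$. If $x_{i+1}$ is universal, then $K_i$ contains $c_\ell$ for whichever literal $\ell$ is played next. If it is existential, then $K_i$ contains $c_\ell$ for some literal $\ell$ of $x_{i+1}$, and the player selects it. In both cases, let $K_{i+1}\ci K_i$ be a $c_\ell$-cell; it omits $\bar\ell$. Finally, take $K=K_n$.
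\end{proof}

In the other direction, let $\sigma$ be a winning strategy. For each position $\pi=\langle\ell_1,\dots,\ell_i\rangle$ that can occur under $\sigma$, define
\begin{equation}\label{Eq:Api}
A_\pi=\{\ell_1,\dots,\ell_n\}\quad\text{if }i=n,\qquad
A_\pi=\bigcup_{\ell}(A_{\pi\ell}+c_\ell)\quad\text{if }i<n,
\end{equation}
where $\ell$ ranges over the next moves allowed by $\sigma$. Let $\cS_{c_0}=\{A_\es\}$, and let $\cS_{c_\ell}$ consist of the $A_\pi$ such that $\pi$ ends with $\ell$. Every member of $\cS_v$ is a subset of $M(v)$ with at least two points, and it meets every demand of $v$.

We shall use a sink $t\notin V$ and, for every main point $u$ that is not a sink, a sink $z_u\notin V+t$. The $z_u$ are distinct, except that $z_\ell=z_{\bar\ell}$. Put $u^+=\{u\}$ if $u$ is a sink, and $u^+=\{u,z_u\}$ otherwise.

A \emph{guard} for $S\ci V$ will be an open set consisting of $\bigcup_{u\in S}u^+$ and of some new points, which belong to no other guard. One of the new points is its \emph{head}. The two reductions construct guards differently. For each choice point $v$ and each demand $C$ of $v$, we take a guard $G_{v,C}$ for $M(v)\setminus C$, and we put
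\[
\cF_v=\bigl\{\{z_v\}\bigr\}\cup\{u^++t\mid u\in M(v)\}\cup\{G_{v,C}\mid C\text{ a demand of }v\}.
\]

\begin{lemma}\label{L:Skeleton}
Every member of $\cF_v$ is minimal in $\cF_v\cup\cS_v$.
\end{lemma}

\begin{proof}
The members of $\cF_v$ are pairwise incomparable, and none of them is contained in $V$. A member of $\cS_v$ has at least two main points, so it is not contained in $\{z_v\}$ or in $u^++t$. It meets $C$, so it is not contained in $G_{v,C}$.
\end{proof}

Both constructions start with all their sinks, every set of sinks being open, and proceed by extensions. First we ensure that all sets $\ell^+$ and all assignments resulting from $\sigma$ are open. Then we add the choice points by decreasing level, each after its guards, so that $A+v$ becomes open for all $A\in\cF_v\cup\cS_v$. By \eqref{Eq:Api}, all these sets $A$ are open by the time $v$ is added.

\section{The recognition problem for finite lattices}

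\begin{lemma}\label{L:Point}
Let $\cO$ be a space on $R$, let $\es\ne\cA\ci\cO$, and put $I=\bigcap\cA$. For a new point $v$, the sets in $\cO$ and the sets $A+v$, for $A\in\cA$, generate under unions a space extending $\cO$. In this space, $v<q$ iff $q\in I$, and $N(v)$ is the union of the sets $(\min A)\setminus I$, for $A$ a minimal member of $\cA$.
\end{lemma}

\begin{proof}
Every new open set meets $R$ in an old one, and no old point is below $v$. So we obtain a space extending $\cO$. The $v$-cells are the sets $A+v$ with $A$ minimal in $\cA$. Now use Lemma~\ref{L:Cells}.
\end{proof}

A \emph{base} of a point $x$ is an open set $I$ such that $x\notin I$ and $I+x$ is open. It remains a base of $x$ when enlarged by an open set omitting $x$. If $I$ is a common base of distinct points $x$ and $y$, then the point $w$ added with $\cA=\{I+x,I+y\}$ is called a \emph{fork} over $x,y$. It satisfies $N(w)=\{x,y\}$, the old points above it are those of $I$, and both $I+x$ and $I+y$ are bases of $w$.

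Forks impose conditions on the ordering of every realization:

\begin{lemma}\label{L:Fork}
In any space, let $N(w)=\{x,y\}$ with $x\ne y$. Then $\up\{w,x\}$ is open and omits $y$. In particular, $x$ and $y$ are incomparable. If $x$ is not a sink, then $w\le r$ for some $r\in N(x)-y$.
\end{lemma}

\begin{proof}
Let $K$ be a witness for $\langle w,x\rangle$. Since $w\nleq x$, some $w$-cell $K_1$ omits $x$, and $K_1\ci\up\{w,y\}$ by (R1). If $y\in K$, then $K_1\subsetneq K$, which is impossible. So $y\notin K$, and $K=\up\{w,x\}$ by (R1). Thus $x\nleq y$ and, symmetrically, $y\nleq x$.

Let $K_2\ci K$ be an $x$-cell. If $\min K_2=\{x\}$, then $K_2=\up x$ is the only $x$-cell, and $x$ is a sink. Otherwise, $K_2$ contains some $r\in N(x)$. Then $r\ne y$ and $x\nleq r$, so $w\le r$.
\end{proof}

\begin{theorem}\label{T:PSPACE}
Realizability by a finite lattice is \PSPACE-complete, even for acyclic digraphs.
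\end{theorem}

\begin{proof}
Membership was proved in Theorem~\ref{T:General}. Let $\Phi$ be as in Section~\ref{S:Formulas}. Assuming that $\sigma$ is a winning strategy, we build a space in which all literals are sinks.

\emph{Guards.} Let $S=\{s_1,\dots,s_k\}$. Take two new sinks $g_0,g_0'$, with the common base $I_0=\es$. Given a common base $I_{i-1}$ of $g_{i-1},g'_{i-1}$, put
\[
J_i=(I_{i-1}+g_{i-1})\cup(s_i^+-s_i),
\]
and add, in this order:
\begin{itemize}
\item a fork $b_i$ over $g_{i-1},g_{i-1}'$, using the base $I_{i-1}$;
\item a fork $a_i$ over $s_i,b_i$, using the base $J_i$;
\item two forks $g_i,g_i'$ over $a_i,b_i$, using the base $J_i+s_i$.
\end{itemize}
Then $I_i=J_i+s_i+a_i$ is a common base of $g_i,g_i'$. The guard is $G=I_k+g_k$, with head $g_k$. We have $\min G=\{g_k,a_k\}$, or $\{g_0\}$ if $k=0$.

\emph{Choice points.} Add $v$ by Lemma~\ref{L:Point}, with $\cA=\cF_v\cup\cS_v$. Here $\bigcap\cA=\es$. So main points, like the initial sinks, are maximal in the ordering, and Lemma~\ref{L:Skeleton} gives
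\[
N(v)=\{z_v,t\}\cup\bigcup_{u\in M(v)}u^+\cup\bigcup_C\min G_{v,C}.
\]
Let $E$ be the set of points outside $V$ that lie in $N(v)$ for some choice point $v$.

\emph{Final forks.} Add a fork $w$ over $c_0,t$, using the base $A_\es$. Add a fork over every two distinct main points $u,u'$, using the base $(u^+-u)\cup(u'^+-u')$. For each $e\in E$, add a fork over $c_0,e$ and a fork over $w,e$. Common bases exist: $c_0$ and $w$ have the bases $A_\es$ and $A_\es+c_0$, which are contained in $V$, while $e$ has a base consisting of points added before $c_0$.

The sets $N(p)$ listed above do not refer to $\sigma$. For an arbitrary $\Phi$, they define an acyclic digraph $\delta_\Phi$ on a set $P$, computable in polynomial time. We have shown that $\delta_\Phi$ is realizable if $\Phi$ is true.

Conversely, take any space realizing $\delta_\Phi$.

\setcounter{claim}{0}
\begin{claim}
The head of a guard for $S$ is below every point of $S$.
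\end{claim}

\begin{proof}
Apply Lemma~\ref{L:Fork} to $g\in\{g_i,g_i'\}$, where $i\ge1$. Taking $x=a_i$ gives $g\le s_i$. Taking $x=b_i$ gives $g\le g_{i-1}$ or $g\le g'_{i-1}$. The claim follows by induction.
\end{proof}

\begin{claim}
The set $V'=P\setminus E$ satisfies the hypotheses of Lemma~\ref{L:Game}.
\end{claim}

\begin{proof}
By Lemma~\ref{L:Fork} and the final forks, $V$ is an antichain, and $\up\{w,c_0\}$ is an open set disjoint from $E$. This gives (a).

Let $K\ci V'$ be a $v$-cell, for a choice point $v$. Then $\min K\ci N[v]\setminus E=M(v)+v$. Since $V$ is an antichain, $K\cap V\ci M(v)+v$. Suppose that $K$ misses a demand $C$ of~$v$. Let $g$ be the head of $G_{v,C}$, and let $W$ be a witness for $\langle v,g\rangle$. By Claim~1,
\[
\min K\ci(M(v)\setminus C)+v\ci W.
\]
So $K\ci W$, while $g\in W\setminus K$. This contradicts the minimality of $W$.
\end{proof}

The strategy given by Lemma~\ref{L:Game} is winning, so $\Phi$ is true.
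\end{proof}

\begin{corollary}\label{C:Exp}
For every $n\ge2$, there is a realizable acyclic digraph with $O(n^2)$ points, all of whose realizations have at least $2^n$ meet-irreducible elements.
\end{corollary}

\begin{proof}
Let $\Phi$ be $\forall x_1\cdots\forall x_n\bigwedge_i(x_i\vee\bar x_i)$. There are $O(n)$ guards, each built from $O(n)$ points, and $O(n^2)$ final forks. In any realization, Lemma~\ref{L:Game} gives, for every assignment $\alpha$, a cell $K$ with $K\cap\Lambda=\alpha$.
\end{proof}

\section{The recognition problem for sectionally complemented lattices}\label{S:NEXP}

A \emph{dependency quantified formula} consists of a conjunction $\varphi$ of clauses, a division of the variables into universal and existential ones, and a set $S_y$ of universal variables for each existential variable $y$. It is \emph{true} if there are Boolean functions $F_y$ of the variables in $S_y$ such that $\varphi$ holds identically after substituting $F_y$ for each $y$. Deciding truth is \NEXP-complete, see G.~Peterson, J.~Reif, and S.~Azhar \cite{PRA}. (An arbitrary matrix is brought to conjunctive form by naming its subformulas with existential variables that depend on all universal ones.)

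\begin{theorem}\label{T:NEXP}
Realizability by a finite sectionally complemented lattice is \NEXP-complete. In particular, this problem is not in \NP.
\end{theorem}

\begin{proof}
For membership, guess the family of open sets, and check in exponential time that it is an atomistic space satisfying the conditions of Lemmas~\ref{L:Cells} and~\ref{L:Cover}.

For hardness, take a dependency quantified formula. Add two new universal variables $x_1,x_2$ to every $S_y$, and add the literal $x_1$ to every clause. This does not affect truth. Let $\Phi$ be the ordinary quantified formula with the same matrix and with the universal variables first. We use the notation of Section~\ref{S:Formulas} for $\Phi$.

Assume that the dependency quantified formula is true. We may choose the functions $F_y$ to agree with $x_2$ whenever $x_1$ is true. Then they are not constant, and they define a winning strategy $\sigma$ under which every literal is played in some game. Hence $V=A_\es+c_0$. We build a space in which the universal literals are sinks, by adding four kinds of blocks.

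\emph{Guards.} To construct a guard for $S$, start with a new sink $g$ and $U=\{g\}$. Let $x$ run through $\bigcup_{u\in S}u^+$, sinks first, so that $U+x$ is open at each step. Add a block $Q=\{f,h,a,b\}$ with the single pair $\{f,h\}$, and with
\[
\cA=\{U\},\qquad\cB_h=\{\es\},\qquad\cB_f=\cB_a=\cB_b=\{U+x\}.
\]
Then replace $U$ by the open set $U+x+f$, and $g$ by $f$. The final $U$ is the guard, and the final $g$ is its head.

If any point of this block is stuck, then both $a$ and $b$ are. The $h$-cells are $\{f,h\}$ and $U+h$. The $f$-cells are $\{f,h\}$ and the sets $U+f+s$, for $s\in\{a,b,x\}$. The $a$-cells are $\{a,b\}$, $\{a,f,h\}$, and the sets $U+a+s$, for $s\in\{f,h,x\}$; symmetrically for $b$. Thus
\begin{equation}\label{Eq:NGuard}
N(h)=U+f,\qquad N[q]=Q\cup(U+x)\quad\text{for }q\in\{f,a,b\}.
\end{equation}

\emph{Existential variables.} Fix such a variable $y$. Let $i$ range over the indices with $x_i\in S_y$, let $X$ be the set of literals of these variables, and put $z=z_y=z_{\bar y}$. Construct a guard $G$ for $X$, and a guard $G_\ell$ for $\{\ell\}$, for each $\ell\in X$. Add a block $Q$ consisting of the literals $y,\bar y$, a point $p$, and pairs $\{f_i,h_i\}$, with
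\[
\cA_i=\bigl\{\{x_i,\bar x_i\},G_{x_i},G_{\bar x_i}\bigr\},\qquad
\cB_{h_i}=\{\es\},\qquad
\cB_p=\cB_{f_i}=\bigl\{\{z\},G\bigr\}.
\]
For $\ell\in\{y,\bar y\}$, let $\cB_\ell$ consist of $\{z\}$ and of the assignments $\gamma$ of $S_y$ for which the value $F_y(\gamma)$ makes $\ell$ true. In this way, the sets $\ell^+$ and the assignments resulting from $\sigma$ become open.

Let $K$ be an old open set. If $z\in K$ or $G\ci K$, then no point is stuck over $K$, because $F_y$ is not constant. Otherwise, $p$ is stuck, and so is another point. Indeed, if $\{x_i,\bar x_i\}\ci K$ for some $i$, then $f_i$ is stuck. If there is no such $i$, then $K$ contains at most one assignment of $S_y$, so $y$ or $\bar y$ is stuck.

Put $H_i=\bigcup\cA_i$ and $H=\bigcup_iH_i$. We claim that
\begin{equation}\label{Eq:NVar}
\begin{gathered}
N(h_i)=H_i+f_i,\qquad N[y]=N[\bar y]=Q\cup(H+z),\\
N[p]=N[f_i]=Q\cup G\cup(H+z).
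\end{gathered}
\end{equation}
The $h_i$-cells are $\{f_i,h_i\}$ and the sets $A+h_i$, for $A\in\cA_i$. The other inclusions from left to right follow from (B1) and (B2). For the reverse inclusions, let $q,q'$ be distinct points of $\{p,y,\bar y\}$. Then
\[
\{q,q'\},\quad\{q,z\},\quad\{q,f_i,h_i\},\quad A+q+h_i\ \ (A\in\cA_i)
\]
are $q$-cells; here we use $|S_y|\ge2$. Also, $G+p$ is a $p$-cell. The sets
\[
\{f_i,h_i\},\quad\{f_i,x_i,\bar x_i,z\},\quad G+f_i,\quad A+f_i+q\ \ (A\in\cA_i)
\]
are $f_i$-cells, and so are $\{f_i,x_i,\bar x_i,f_j,h_j\}$ and $\{f_i,x_i,\bar x_i,h_j\}\cup A$, for $j\ne i$ and $A\in\cA_j$. This proves \eqref{Eq:NVar}.

\emph{Choice points.} Add $v$ in a block $\{v,v'\}$ without pairs, with $\cB_v=\cB_{v'}=\cF_v\cup\cS_v$. Both points are stuck or neither is. By Lemma~\ref{L:Skeleton},
\begin{equation}\label{Eq:NChoice}
N[v]=N[v']=\{v,v'\}\cup\bigcup\cF_v.
\end{equation}

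\emph{Tests.} The \emph{tested sets} are $V$ and, for each pair $\{f,h\}$ of each block $Q$, the sets $\{f,h\}$ and $Q\setminus\{f,h\}$. They are all open. For each tested set $O$, add a block $\{s,s'\}$ without pairs, with $\cB_s=\cB_{s'}=\{O\}$. Then
\begin{equation}\label{Eq:NTest}
N[s]=N[s']=O\cup\{s,s'\}.
\end{equation}

By Lemma~\ref{L:Block}, the resulting space is sectionally complemented. Formulas \eqref{Eq:NGuard}--\eqref{Eq:NTest} do not refer to the functions $F_y$. So they define a digraph $\delta$ for any input formula, in polynomial time, and $\delta$ has a sectionally complemented realization if the formula is true.

Conversely, take any sectionally complemented space realizing $\delta$. From now on, ``open'' and ``cell'' refer to this space, while blocks and guards are merely sets of points. The space is atomistic, so every $q$-cell is contained in $N[q]$, and every set of sinks is open. When a block $Q$ is under discussion, $R$ denotes the set of all earlier points. No arc leaves $R$ or $R\cup Q$. Therefore, if $K$ is open, so are $K\cap R$ and $K\cap(R\cup Q)$. In particular, every tested set $O$ is open: it is the union of the sets $W\cap R$, where $W$ ranges over witnesses for $\langle s,o\rangle$ with $o\in O$.

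\setcounter{claim}{0}
\begin{claim}
Let $\{f,h\}$ be a pair of a block $Q$. If $K\ci R\cup Q$ is open, $f\in K$, and $h\notin K$, then $(K\cap R)+h$ contains an $h$-cell.
\end{claim}

\begin{proof}
The set $K'=(K\cap R)\cup(Q\setminus\{f,h\})$ is open, and so is $K'+f=K\cup K'$. By Lemma~\ref{L:Cover}, some upper cover $Z$ of $K'$ contains $h$. No open set lies strictly between $K'$ and $Z$; hence $f\notin Z$ and $Z\cap R\ci K'$. Since $N[h]\ci R\cup\{f,h\}$, any $h$-cell contained in $Z$ is as required.
\end{proof}

\begin{claim}
At every stage $\langle U,g\rangle$ of the construction of a guard, any open subset of $U$ containing $g$ equals $U$.
\end{claim}

\begin{proof}
This is clear at the first stage. Assume it for $\langle U,g\rangle$, and consider the next block. Let $W$ be a witness for $\langle h,g\rangle$. Then $W\cap R$ is an open subset of $U$ containing~$g$, so $U+h\ci W$. An $h$-cell omitting $f$ is contained in $U+h$, hence equals $W$, and so it contains $U$.

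Let $W'$ be a witness for $\langle f,x\rangle$. Since $\{f,h\}$ is open, $h\notin W'$. By Claim~1 and the previous paragraph, $U\ci W'$. Thus $U+x+f\ci W'$. As $W'$ is an $f$-cell, no proper open subset of $U+x+f$ contains $f$.
\end{proof}

\begin{claim}
Let $q$ be a choice point or a point in the block of an existential variable. If $G\ci N(q)$ is a guard with head $g$, then $(G-g)+q$ contains no $q$-cell.
\end{claim}

\begin{proof}
By \eqref{Eq:NGuard}--\eqref{Eq:NChoice}, $N[q]\cap N[g]\ci G$. A witness for $\langle q,g\rangle$ contains a $g$-cell, which equals $G$ by Claim~2. So this witness contains $(G-g)+q$ properly.
\end{proof}

\begin{claim}
Let $y$ be existential, and let $\gamma$ be an assignment of $S_y$. Then $\gamma+y$ and $\gamma+\bar y$ are not both open.
\end{claim}

\begin{proof}
Suppose that they are, and use the notation of the block $Q$ of $y$. Let $Z$ be an upper cover of $\gamma$ containing $p$. If $Y\ci Z$ is open and $Y\not\ci\gamma$, then $Y\cup\gamma=Z$, so $p\in Y$. It follows that $Z\ci R\cup Q$, that $Z\cap R=\gamma$, and that $y,\bar y\notin Z$. It also follows that $h_i\notin Z$, because no $h_i$-cell contains $p$.

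If $f_i\in Z$, then $\gamma+h_i$ contains an $h_i$-cell, by Claim~1. By \eqref{Eq:NVar}, this cell is contained in $\{h_i,\ell\}$, where $\ell$ is the literal of $x_i$ in $\gamma$. This contradicts Claim~3 for the guard $G_\ell$. Therefore $Z=\gamma+p$, which contradicts Claim~3 for the guard $G$.
\end{proof}

Define $F_y(\gamma)$ to be true iff $\gamma+y$ is open. By Claim~4, whenever $\ell\in\{y,\bar y\}$ and $\gamma+\ell$ is open, the value $F_y(\gamma)$ makes $\ell$ true.

The hypotheses of Lemma~\ref{L:Game} hold with $V'=V$. Indeed, $V$ is tested, $N[v]\cap V=M(v)+v$, and every $v$-cell contained in $V$ meets every demand $C$ of $v$, by Claim~3 for $G_{v,C}$.

Now let $\beta$ be an assignment of the universal variables. By Lemma~\ref{L:Game}, there are an assignment $\alpha\supseteq\beta$ and a cell $K\ci V$ that meets every clause and satisfies $K\cap\Lambda\ci\alpha$. Let $\ell\in K$ be a literal of an existential variable $y$, and let $\gamma$ be the restriction of $\beta$ to $S_y$. By \eqref{Eq:NVar}, an $\ell$-cell contained in $K$ is contained in $\gamma+\ell$. So $\gamma+\ell$ is open, and $F_y(\gamma)$ makes $\ell$ true. Hence all literals of $K$ are true under $\beta$ and the functions $F_y$, and every clause is satisfied. The dependency quantified formula is therefore true.
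\end{proof}

\section{Open problems}

\begin{problem}
Find the least exponent that can replace $5$ in Theorem~\ref{T:Atom}.
\end{problem}

We have made no attempt to optimize it.

\begin{problem}
Are there realizable digraphs on $n$ points all of whose realizations have $2^{\Omega(n)}$ meet-irreducible elements?
\end{problem}

Corollary~\ref{C:Exp} gives $2^{\Omega(\sqrt n)}$.

\begin{problem}
Determine the complexity of recognizing the relations $D_L$ for finite semidistributive lattices, and for finite relatively complemented lattices.
\end{problem}

Problem~5 of \cite{GW}, on congruence representations within a given variety, is not addressed by our results.

\end{document}
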